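\documentclass[leqno,12pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Bd}{\operatorname{B}}
\newcommand{\Cp}{\operatorname{K}}
\newcommand{\CB}{\operatorname{CB}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}

\begin{document}
\title[Descent and Operator Modules]{Descent, Operator Modules and Inclusions of $C^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use Frobenius reciprocity for operator modules to prove that descent of Hilbert $C^*$-modules holds along every nondegenerate inclusion of $C^*$-algebras, and along every correspondence whose left action is faithful and compact. This was previously known under the assumption that a weak expectation exists. We also prove that every closed equivalence relation on a noncommutative compact space, suitably defined, comes from a unique $C^*$-subalgebra.
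\end{abstract}

\maketitle

\section{Introduction}

Grothendieck's theory of descent recovers the modules over a ring $A$ from the modules over a larger ring $B$ and the coalgebra $B\otimes_A B$. It raises two basic questions:
\begin{enumerate}[\rm (a)]
\item whether every $B$-module with a coaction of $B\otimes_AB$ is induced from a unique $A$-module; and
\item whether every quotient coalgebra of $B\otimes B$ has the form $B\otimes_AB$.
\end{enumerate}
In algebra, positive answers require hypotheses: faithful flatness in Grothendieck's answer to (a), and that $B$ be a division ring in Sweedler's answer to (b) \cite{Sweedler}. We shall show that for $C^*$-algebras no such hypotheses are needed.

Descent starts from a pair of adjoint functors, and categories of Hilbert $C^*$-modules have few of these. In their study of parabolic induction, Crisp and Higson \cite{CH} found a remedy. If $E$ is a correspondence from $A$ to $B$ on which $A$ acts by compact operators, then $E$ and $E^*$ become adjoint once Hilbert modules are replaced by operator modules.

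Descent is not considered in \cite{CH}. It was taken up by Crisp \cite{Crisp-descent}, who introduced the coalgebra $E^*\otimes_{hA}E$ and its Hermitian comodules. He proved that these are the Hilbert $A$-modules provided that there is a \emph{weak expectation}, meaning a completely contractive $A$-bimodule map $\Cp(E)\to A^{**}$ that restricts to the canonical embedding of $A$ \cite[Theorems 4.1 and 5.6]{Crisp-descent}. Related results on commutative algebras and on gluing are in \cite{Crisp-base,Crisp-gluing}.

A weak expectation exists for every faithful action when $A$ has the weak expectation property, for instance when $A$ is nuclear. But there is none for so basic an inclusion as that of the reduced $C^*$-algebra of a free group in its boundary crossed product. As far as we know, it has remained open whether descent holds without one. The difficulty is that the descended module must be the kernel of a map that is not known to have closed range, so that it might even be zero.

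We shall settle the problem in Theorems~\ref{thm-op} and~\ref{thm-hilb}: \emph{descent holds, for operator modules and for Hilbert $C^*$-modules, if and only if $A$ acts faithfully on $E$.} The proof uses the Crisp--Higson adjunction to carry a contracting homotopy from $B$-modules to spaces of $A$-module maps into injective modules, and then extracts from it the missing closed range estimate. The framework is Crisp's, and the categorical part of the argument is Beck's \cite[Chapter VI]{MacLane}. Testing against injective modules is an idea familiar from commutative algebra; see \cite{Mesablishvili}. The method also applies to the disc algebra inside the Toeplitz algebra, although we make no claim about non-self-adjoint algebras in general.

In Section~\ref{sec-coideal} we shall answer question (b) for every unital $C^*$-algebra.

\section{Operator Modules and Comodules}

Our reference for operator spaces is \cite{BlM}. Operator modules will be complete, nondegenerate \emph{right} modules, and their morphisms will be completely bounded (c.b.) module maps. Closed submodules, quotients and finite $\ell^\infty$-direct sums of operator modules are operator modules. We use the same letter for a map and its matrix amplifications. Representations of $C^*$-algebras are nondegenerate, and inner products are linear in the second variable.

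\subsection{The Adjunction}
Fix $C^*$-algebras $A$ and $B$, and a Hilbert $B$-module $E$ on which $A$ acts nondegenerately by compact operators. The case $E=B$ is that of a nondegenerate homomorphism $A\to B$.

We shall need two theorems of Blecher \cite{Blecher}; see also \cite[Section 8.2]{BlM}. The Haagerup tensor product of a Hilbert module with a correspondence is completely isometric to their interior tensor product. And for every Hilbert $B$-module $Z$ there is a completely isometric isomorphism
\begin{equation}\label{eq-compacts}
Z\otimes_{hB}E^*\cong\Cp(E,Z),\qquad z\otimes e^*\longmapsto z\langle e,\,\cdot\,\rangle .
\end{equation}

For an operator $A$-module $X$ and an operator $B$-module $Z$, write
\[
LX=X\otimes_{hA}E\qquad\text{and}\qquad RZ=Z\otimes_{hB}E^* .
\]

\begin{theorem}\textup{\cite[Section 2.4]{CH}.}
The functor $L$ is left adjoint to $R$. The unit $\eta_X\colon X\to RLX$ is induced by the action $A\to\Cp(E)\cong E\otimes_{hB}E^*$, and the counit $\varepsilon_Z\colon LRZ\to Z$ is induced by the inner product $E^*\otimes_{hA}E\to B$. \qed
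\end{theorem}

The theorem is stated in \cite{CH} for left modules, but its proof consists of two bimodule identities that serve equally for right modules. The unit and counit are completely contractive, so the mutually inverse maps
\begin{equation}\label{eq-adj}
\CB_A(X,RZ)\cong\CB_B(LX,Z),\qquad S\mapsto S^\flat=\varepsilon_Z\circ LS,\quad RT\circ\eta_X\leftarrow T
\end{equation}
are \emph{isometric}. Note that $(Sf)^\flat=S^\flat\circ Lf$ and $\varepsilon_{LX}\circ L\eta_X=\id$.

\subsection{Comodules}
Let $C=E^*\otimes_{hA}E$, so that $LRZ=Z\otimes_{hB}C$.

\begin{definition}
A \emph{comodule} is an operator $B$-module $Z$ with a c.b.\ module map $\delta\colon Z\to LRZ$ such that
\[
\varepsilon_Z\circ\delta=\id\qquad\text{and}\qquad L\eta_{RZ}\circ\delta=LR\delta\circ\delta .
\]
A \emph{morphism of comodules} is a c.b.\ module map $t$ with $\delta\circ t=LRt\circ\delta$.
\end{definition}

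Each $LX$ is a comodule, with $\delta=L\eta_X$. The descent problem asks whether the \emph{comparison functor} $X\mapsto(LX,L\eta_X)$ is an equivalence.

\subsection{Test Modules}
By a \emph{test module} over a $C^*$-algebra we shall mean an operator module $\Bd(H,\C^m)$, where $H$ is a representation and $m\ge1$.

\begin{lemma}\label{lem-test}
Let $X$ be an operator module over a $C^*$-algebra.
\begin{enumerate}[\rm (a)]
\item If $x\in M_n(X)$, then $\|x\|=\sup\|S(x)\|$, where $S$ ranges over the completely contractive module maps from $X$ to test modules.
\item A c.b.\ module map from a closed submodule of $X$ to a test module extends to a module map on $X$ with the same c.b.\ norm.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem 3.3.1]{BlM} we can realize $X$ as a submodule of some $\Bd(H,H_1)$. Compressing to finite-dimensional subspaces of $H_1$ gives (a). Part (b) is Wittstock's extension theorem; see \cite[Section 3.6]{BlM}.
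\end{proof}

Faithfulness enters the proof of descent for operator modules only through the next lemma.

\begin{lemma}\label{lem-induced}
Suppose that $A$ acts faithfully on $E$. Then both parts of Lemma~\textup{\ref{lem-test}} hold for operator $A$-modules, with the modules $RJ$, for $J$ a test module over $B$, in place of the test modules over $A$.
\end{lemma}

\begin{proof}
If $J=\Bd(K,\C^m)=\C^m\otimes_hK^*$, then
\[
RJ\cong\C^m\otimes_h(E\otimes_{hB}K)^*\cong\Bd(E\otimes_BK,\C^m).
\]
So $RJ$ is a test module over $A$, which gives (b).

Every representation $H$ of $A$ is contained in the restriction of a representation of the larger algebra $\Cp(E)$ \cite[Proposition 4.1.8]{Pedersen}. Every representation of $\Cp(E)$ has the form $E\otimes_BK$ \cite{Rieffel}. Thus $H$ is a direct summand of some $E\otimes_BK$, and $\Bd(H,\C^m)$ embeds completely isometrically into $RJ$. This gives (a).
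\end{proof}

\section{The Descent Theorem}

Throughout this section $A$ acts faithfully on $E$, and $J$ denotes a test module over $B$. Faithfulness is necessary for descent, since $L$ sends the kernel of the action to the zero module.

\subsection{Two Exactness Properties}
The main step is to show that a complex which splits after $L$ is applied was already exact, with control of norms. No splitting of the original complex is asserted.

\begin{proposition}\label{prop-range}
Let $f\colon Y\to W$ and $g\colon W\to V$ be morphisms of operator $A$-modules with $gf=0$. Suppose that there are morphisms of operator $B$-modules $h\colon LW\to LY$ and $k\colon LV\to LW$ with
\[
Lf\circ h+k\circ Lg=\id\qquad\text{and}\qquad\|h\|_\cb\le1 .
\]
If $w\in M_n(W)$ and $g(w)=0$, then for every $c>1$ there is $y\in M_n(Y)$ with $f(y)=w$ and $\|y\|\le c\|w\|$.
\end{proposition}

\begin{proof}
Let $S\colon W\to RJ$ be a morphism. Then
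\[
S^\flat=(Sf)^\flat\circ h+S^\flat\circ k\circ Lg .
\]
Define $S_1\colon W\to RJ$ and $S_2\colon V\to RJ$ by $S_1^\flat=(Sf)^\flat\circ h$ and $S_2^\flat=S^\flat\circ k$. By \eqref{eq-adj} we have $S=S_1+S_2g$ and $\|S_1\|_\cb\le\|Sf\|_\cb$. Since $g(w)=0$, it follows that
\begin{equation}\label{eq-dual}
\|S(w)\|\le\|Sf\|_\cb\,\|w\| .
\end{equation}

To make use of this we shall renorm $W$. For $0<t<1/2$, let $W_t$ be the module $W$ with the quotient operator module structure defined by the surjection
\[
Y\oplus_\infty W\longrightarrow W,\qquad (y,w')\longmapsto f(y)+tw' .
\]
The identity map $W\to W_t$ is completely bounded, and $f\colon Y\to W_t$ is completely contractive. So every completely contractive morphism $S\colon W_t\to RJ$ is c.b.\ on $W$ and satisfies $\|Sf\|_\cb\le1$. By \eqref{eq-dual} and Lemma~\ref{lem-induced}(a), the norm of $w$ in $M_n(W_t)$ is at most its norm $\|w\|$ in $M_n(W)$. Hence there is $y_0\in M_n(Y)$ with
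\[
\|y_0\|\le(1+t)\|w\|\qquad\text{and}\qquad\|w-f(y_0)\|\le t(1+t)\|w\| .
\]

The remainder $w-f(y_0)$ is again annihilated by $g$, so the construction can be repeated. Summing the resulting series gives $y$ with $f(y)=w$ and
\[
\|y\|\le\frac{1+t}{1-t(1+t)}\,\|w\| .
\]
The constant tends to $1$ as $t\to0$.
\end{proof}

The second property is flatness. Its first assertion is due to Anantharaman-Delaroche and Pop \cite{ADP}; we include a proof that depends only on Lemma~\ref{lem-induced}.

\begin{proposition}\label{prop-flat}
Let $d\colon Y\to W$ be a morphism of operator $A$-modules, and let $i\colon X\to Y$ be the inclusion of its kernel. Suppose that
\begin{equation}\label{eq-dist}
\operatorname{dist}\bigl(y,M_n(X)\bigr)\le\|d(y)\|
\end{equation}
for all $n$ and all $y\in M_n(Y)$. Then $Li$ is a complete isometry, and its range is the kernel of $Ld$.
\end{proposition}

\begin{proof}
A completely contractive morphism $LX\to J$ has the form $S^\flat$. By Lemma~\ref{lem-induced}(b) the map $S$ extends to $Y$, so $S^\flat$ factors through $Li$ by a complete contraction. Lemma~\ref{lem-test}(a) now shows that $Li$ is a complete isometry.

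Certainly $Ld\circ Li=0$. Suppose that $u\in LY$ is not in the closed submodule $Li(LX)$. By Lemma~\ref{lem-test}(a), applied to the quotient, there is $S\colon Y\to RJ$ with $S^\flat\circ Li=0$ and $S^\flat(u)\neq0$. Then $S$ vanishes on $X$. By \eqref{eq-dist}, $d(Y)$ is closed and $S=S'd$ for a c.b.\ module map $S'$ on $d(Y)$. Extend $S'$ to $W$. We obtain $S^\flat=(S')^\flat\circ Ld$, and so $Ld(u)\ne0$.
\end{proof}

\subsection{Descent for Operator Modules}

\begin{theorem}\label{thm-op}
If $A$ acts faithfully on $E$, then the comparison functor from operator $A$-modules to comodules is an equivalence, and it preserves the c.b.\ norms of morphisms. For a comodule $Z$, let
\[
X=\ker\bigl(\eta_{RZ}-R\delta\colon RZ\to RLRZ\bigr).
\]
Then the counit induces an isomorphism of comodules $\mu\colon LX\to Z$, which is completely isometric if $\delta$ is completely contractive.
\end{theorem}

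\begin{proof}
Put $Y=RZ$, $W=RLY$ and $V=RLW$, and define
\[
d=\eta_Y-R\delta\colon Y\to W\qquad\text{and}\qquad d'=\eta_W-RLd\colon W\to V .
\]
The second comodule axiom says that $Ld\circ\delta=0$. By the naturality of $\eta$,
\[
d'd=RLd\circ(\eta_Y-d)=R(Ld\circ\delta)=0 .
\]
The triangle identity and the naturality of $\varepsilon$ give
\begin{align}
\varepsilon_{LW}\circ Ld'&=\id-Ld\circ\varepsilon_{LY},\label{eq-h1}\\
\varepsilon_{LY}\circ Ld&=\id-\delta\circ\varepsilon_Z.\label{eq-h0}
\end{align}

By \eqref{eq-h1}, Proposition~\ref{prop-range} applies to $d$ and $d'$. Taking $w=d(y)$ there, we obtain the estimate \eqref{eq-dist}. So by Proposition~\ref{prop-flat} the inclusion $i\colon X\to Y$ induces a complete isometry from $LX$ onto $\ker Ld$.

By \eqref{eq-h0} and the identity $Ld\circ\delta=0$, this kernel is $\delta(Z)$. On $\delta(Z)$ the complete contraction $\varepsilon_Z$ is inverse to $\delta$. Therefore $\mu=i^\flat=\varepsilon_Z\circ Li$ is a c.b.\ isomorphism, completely isometric if $\delta$ is completely contractive, and
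\begin{equation}\label{eq-mu}
\delta\circ\mu=Li .
\end{equation}
Since $R\mu\circ\eta_X=i$, formula \eqref{eq-mu} says that $\mu$ is a morphism of comodules. Hence every comodule is isomorphic to one in the image of the comparison functor.

Now start with an operator $A$-module $X_1$, and apply the above to $Z=LX_1$. Every morphism $S\colon X_1\to RJ$ equals $R(S^\flat)\circ\eta_{X_1}$, so $\eta_{X_1}$ is a complete isometry by Lemma~\ref{lem-induced}(a). By naturality it takes values in $X=\ker d$; write $j\colon X_1\to X$ for the resulting map.

We have $\mu\circ Lj=\id$, so $Lj$ is surjective. If $S\colon X\to RJ$ vanishes on $j(X_1)$, then $S^\flat\circ Lj=0$, and so $S=0$. By Lemma~\ref{lem-induced}(a), applied to $X/j(X_1)$, the map $j$ is surjective.

Finally, let $t\colon LX_1\to LX_2$ be a morphism of comodules. Then $Rt$ carries the kernel of $d$ for $LX_1$ into that for $LX_2$. By what we have just shown, there is a unique $s\colon X_1\to X_2$ with
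\begin{equation}\label{eq-s}
\eta_{X_2}\circ s=Rt\circ\eta_{X_1},
\end{equation}
and $\|s\|_\cb\le\|t\|_\cb$. Under \eqref{eq-adj}, equation \eqref{eq-s} is equivalent to $Ls=t$. Since also $\|Ls\|_\cb\le\|s\|_\cb$, the proof is complete.
\end{proof}

\subsection{Descent for Hilbert C*-Modules}
The space $C$ carries the isometric involution $(e^*\otimes f)^*=f^*\otimes e$. If a comodule $Z$ is a Hilbert $B$-module, then we may form the \emph{matrix coefficients}
\[
[z,z']=\bigl(\langle z,\,\cdot\,\rangle\otimes\id_C\bigr)\,\delta(z')\in C .
\]
Following \cite{Crisp-descent}, we call $Z$ \emph{Hermitian} if $[z,z']^*=[z',z]$ for all $z,z'\in Z$.

We shall identify $A$ with its image in $\Cp(E)$, and $RZ$ with $\Cp(E,Z)$ as in \eqref{eq-compacts}. The counit is then evaluation. If $y\in\Cp(E,Z)$ and $f\in E$ satisfy $\delta(yf)=y\otimes f$, then
\begin{equation}\label{eq-coeff}
[z,yf]=(y^*z)^*\otimes f .
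\end{equation}

\begin{lemma}\label{lem-A}
If $a\in\Cp(E)$ satisfies $(a^*e)^*\otimes f=e^*\otimes af$ in $C$ for all $e,f\in E$, then $a\in A$.
\end{lemma}

\begin{proof}
Choose $K$ so that $H=E\otimes_BK$ is the universal representation of $\Cp(E)$, and define $\theta_e\colon K\to H$ by $\theta_e\xi=e\otimes\xi$. If $T\in\Bd(H)$ commutes with $A$, then $e^*\otimes f\mapsto\theta_e^*T\theta_f$ is completely bounded and balanced over $A$, and so is defined on $C$. The hypothesis gives
\[
\theta_e^*\,aT\,\theta_f=\theta_e^*\,Ta\,\theta_f
\]
for all $e$ and $f$, whence $aT=Ta$. So $a$ lies in the double commutant of $A$, which is $A^{\perp\perp}\subseteq\Cp(E)^{**}$. By the Hahn--Banach theorem, $a\in A$.
\end{proof}

\begin{theorem}\label{thm-hilb}
If $A$ acts faithfully on $E$, then $X\mapsto X\otimes_AE$ is a unitary equivalence from the category of Hilbert $A$-modules and adjointable maps to the category of Hermitian comodules and adjointable comodule morphisms.
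\end{theorem}

\begin{proof}
Let $X$ be a Hilbert $A$-module. Then $\eta_X(x)$ is the operator $e\mapsto x\otimes e$, and $\eta_X(x)^*\eta_X(y)=\langle x,y\rangle$. By \eqref{eq-coeff},
\[
[x\otimes e,\,y\otimes f]=e^*\otimes\langle x,y\rangle f ,
\]
so $X\otimes_AE$ is Hermitian.

Conversely, let $Z$ be a Hermitian comodule, and let $X\subseteq\Cp(E,Z)$ be as in Theorem~\ref{thm-op}. By \eqref{eq-mu} we have $\delta(xe)=x\otimes e$ for all $x\in X$ and $e\in E$. So if $x,y\in X$ and $a=x^*y$, then \eqref{eq-coeff} gives
\[
(a^*e)^*\otimes f=[xe,yf]=[yf,xe]^*=e^*\otimes af .
\]
By Lemma~\ref{lem-A}, $x^*y\in A$. Thus $X$ is a Hilbert $A$-module, and its inner product induces the matrix norms that it inherits from $\Cp(E,Z)$. The map $\mu\colon x\otimes e\mapsto xe$ preserves inner products, and by Theorem~\ref{thm-op} it is an isomorphism of comodules. So it is unitary.

It remains to consider morphisms. The maps $\langle z,\,\cdot\,\rangle\otimes\id_C$ separate the points of $Z\otimes_{hB}C$, because $\Cp(Z)$ has a contractive approximate unit of finite-rank operators. Hence an adjointable map $t$ between Hermitian comodules is a comodule morphism if and only if $[w,tz]=[t^*w,z]$ for all $w$ and $z$. Applying the involution, we find that $t^*$ is then a comodule morphism too.

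If $t$ maps $X_1\otimes_AE$ to $X_2\otimes_AE$, then Theorem~\ref{thm-op} gives unique c.b.\ module maps $s$ and $s'$ with $t=Ls$ and $t^*=Ls'$. By \eqref{eq-s},
\[
\langle sx,y\rangle=\eta_{X_1}(x)^*\,t^*\,\eta_{X_2}(y)=\langle x,s'y\rangle ,
\]
and so $s$ is adjointable.
\end{proof}

\begin{example}
Let a discrete group $\Gamma$ act on a compact space $\Omega$ with no invariant probability measure, and put
\[
A=C^*_r(\Gamma),\qquad E=B=C(\Omega)\rtimes_r\Gamma .
\]
No bounded $A$-bimodule map $\iota\colon B\to A^{**}$ extends the embedding of $A$. Indeed, composing $\iota$ with the canonical trace would give an invariant complex measure of mass one on $\Omega$, and its normalized total variation would be an invariant probability measure. So the theorems of \cite{Crisp-descent} do not apply, whereas Theorem~\ref{thm-hilb} does. Taking a nonabelian free group of finite rank acting on its boundary, we obtain a description of all Hilbert $C^*_r(\Gamma)$-modules as Hermitian comodules over a nuclear algebra.
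\end{example}

\subsection{The Disc Algebra}
The proof of Theorem~\ref{thm-op} used nothing about $A$ and $E$ beyond the adjunction, with its completely contractive unit and counit, and the conclusion of Lemma~\ref{lem-induced}. Both are sometimes available when $A$ is not self-adjoint.

Let $A$ be the disc algebra, generated by $z$, and embed it in the Toeplitz algebra $B$ by sending $z$ to the shift. The functor $LX=X\otimes_{hA}B$ is left adjoint to restriction, with completely contractive unit and counit \cite[Section 2.3]{CH}. Again there is no weak expectation. If $\iota$ were one, then $\iota(z^*)z=1$ in $A^{**}$, although evaluation at the origin annihilates $z$.

\begin{theorem}
For the inclusion of the disc algebra in the Toeplitz algebra, the comparison functor from operator $A$-modules to comodules is an equivalence.
\end{theorem}

\begin{proof}
We must verify the conclusion of Lemma~\ref{lem-induced} for the modules $\Bd(K,\C^m)$, where $z$ acts on $K$ as an isometry. Realize an operator $A$-module $Y$ inside $\Bd(H,H_1)$, where $z$ acts on $H$ as a contraction \cite[Theorem 3.3.1]{BlM}.

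By Sz.-Nagy's dilation theorem there is a coisometric module map $P\colon K\to H$ with $z$ isometric on $K$. Then $y\mapsto yP$ embeds $Y$ completely isometrically in $\Bd(K,H_1)$, and part (a) follows.

For (b), let $X\subseteq Y$ be a closed submodule, and let $S\colon X\to\Bd(K,\C^m)$ be a completely contractive module map. By the factorization theorem for c.b.\ maps \cite[Theorem 1.2.8]{BlM},
\[
S(x)=v^*\pi(x)w
\]
for some representation $\pi$ of $\Bd(H\oplus H_1)$ and contractions $v$ and $w$. We may take $w$ to have values in the range $H'$ of $\pi(1_H)$, on which $z$ acts as a contraction. The subspace
\[
H_0=\{\xi\in H' : v^*\pi(x)\xi=0\text{ for all }x\in X\}
\]
is $A$-invariant. Since $S$ is a module map, $w$ induces a module map $K\to H'/H_0$.

An isometric lifting of the contraction on $H'$ is also one of the contraction on $H'/H_0$. So by the commutant lifting theorem \cite[Chapter II]{SNF}, our map lifts to a contractive module map $w'\colon K\to H'$. Then $y\mapsto v^*\pi(y)w'$ is the required extension of $S$.
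\end{proof}

\section{Subalgebras and Coideals}\label{sec-coideal}

We come to question (b). Let $B$ be a unital $C^*$-algebra, and define
\[
\Delta\colon B\otimes_hB\longrightarrow B\otimes_hB\otimes_hB,\qquad b\otimes b'\longmapsto b\otimes1\otimes b' .
\]

\begin{definition}
A \emph{self-adjoint coideal} is a closed $B$-subbimodule $I$ of $B\otimes_hB$ such that
\begin{enumerate}[\rm (a)]
\item $I$ is annihilated by the multiplication map $B\otimes_hB\to B$;
\item $I$ is invariant under the involution $b\otimes b'\mapsto b'^*\otimes b^*$; and
\item $\Delta(I)$ lies in the closure of $I\otimes B+B\otimes I$.
\end{enumerate}
\end{definition}

When $B=C(\Omega)$, the three conditions make the zero set of $I$ in $\Omega\times\Omega$ reflexive, symmetric and transitive. So a self-adjoint coideal plays the part of a closed equivalence relation.

If $A\subseteq B$ is a unital $C^*$-subalgebra, let $I_A$ be the closed subbimodule generated by the elements $a\otimes1-1\otimes a$ for $a\in A$. The quotient by $I_A$ is $B\otimes_{hA}B$. Conditions (a) and (b) are clear for $I_A$, and (c) follows from the identity
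\[
\Delta(a\otimes1-1\otimes a)=(a\otimes1-1\otimes a)\otimes1+1\otimes(a\otimes1-1\otimes a).
\]

Let $H$ be the universal representation of $B$, and identify $B''$ with $B^{**}$. For $T\in\Bd(H)$, define $\widehat T\colon B\otimes_hB\to\Bd(H)$ by $\widehat T(b\otimes b')=bTb'$. Given a self-adjoint coideal $I$, put
\[
M_I=\{\,T\in\Bd(H) : \widehat T(I)=0\,\}.
\]

\begin{lemma}\label{lem-M}
The space $M_I$ is a von Neumann algebra containing $B'$. The bounded functionals on $B\otimes_hB$ that annihilate $I$ are precisely those of the form
\[
u\longmapsto\langle\zeta,\widehat T(u)\xi\rangle\qquad(T\in M_I,\ \ \xi,\zeta\in H).
\]
\end{lemma}

\begin{proof}
For fixed $u$, the map $T\mapsto\widehat T(u)$ is a norm limit of weak* continuous maps, so $M_I$ is weak* closed. It contains $B'$ by (a), and it is self-adjoint by (b). If $S,T\in M_I$, then the bounded map
\[
b\otimes b'\otimes b''\longmapsto bSb'Tb''
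\]
annihilates $I\otimes B$ and $B\otimes I$. Its composition with $\Delta$ is $\widehat{ST}$, so $ST\in M_I$ by (c).

By \cite[Theorem 1.5.7]{BlM}, every bounded functional on $B\otimes_hB$ has the form $b\otimes b'\mapsto\langle\zeta,\pi_1(b)T\pi_2(b')\xi\rangle$. After compressing $T$, we may assume that $\zeta$ and $\xi$ are cyclic for $\pi_1$ and $\pi_2$. Regard both representations as summands of $H$, and extend $T$ by zero. If the functional annihilates the bimodule $I$, then cyclicity gives $\widehat T(I)=0$. The converse is clear.
\end{proof}

As with comodules, the issue is to produce enough invariant elements, and again they will come from a closed range argument.

\begin{theorem}
For every unital $C^*$-algebra $B$, the map $A\mapsto I_A$ is an order-preserving bijection from the unital $C^*$-subalgebras of $B$ to the self-adjoint coideals in $B\otimes_hB$.
\end{theorem}

\begin{proof}
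We have $M_{I_A}=A'$ and $A=B\cap A''$, so the map is injective.

Let $I$ be a self-adjoint coideal, and let $P=M_I'$, which is a von Neumann subalgebra of $B^{**}$. Consider the derivation
\[
\partial\colon B\longrightarrow(B\otimes_hB)/I,\qquad\partial b=1\otimes b-b\otimes1+I .
\]
By Lemma~\ref{lem-M}, the range of its Banach space adjoint $\partial^*$ consists of the functionals
\begin{equation}\label{eq-comm}
b\longmapsto\langle\zeta,(Tb-bT)\xi\rangle\qquad(T\in M_I,\ \ \xi,\zeta\in H).
\end{equation}
In particular the kernel of $\partial$ is the unital $C^*$-subalgebra $A=B\cap P$, and the range of $\partial^*$ lies in the preannihilator $P_\perp\subseteq B^*$.

We claim that the range is all of $P_\perp$. Since $P_\perp$ is spanned by its hermitian elements, it suffices to consider a hermitian $\phi\in P_\perp$. Write $\phi$ as a difference of positive functionals, and so as
\[
\phi(b)=\langle\xi,b\xi\rangle-\langle\zeta,b\zeta\rangle\qquad(\xi,\zeta\in H).
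\]
The vectors $\xi$ and $\zeta$ define the same functional on $P$. Hence $p\xi\mapsto p\zeta$, for $p\in P$, determines a partial isometry $T\in P'=M_I$ with $T\xi=\zeta$ and $T^*\zeta=\xi$. For this $T$ the functional \eqref{eq-comm} is $\phi$, which proves the claim.

The range of $\partial^*$ is therefore norm closed. By Banach's closed range theorem it equals $(\ker\partial)^\perp$. Thus $P_\perp=A^\perp$, so that $P=A''$ and $M_I=A'=M_{I_A}$. By Lemma~\ref{lem-M}, the subspaces $I$ and $I_A$ have the same annihilator, and so $I=I_A$.
\end{proof}

Combining this with Theorem~\ref{thm-hilb}, we conclude that the Hermitian comodules over the quotient of $B\otimes_hB$ by \emph{any} self-adjoint coideal are the Hilbert modules over a $C^*$-subalgebra of $B$.

\end{document}
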